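\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\lap}{\lessapprox}

\begin{document}

\title[Pair correlations of geodesic arcs]{Pair correlations and small gaps\\ for lengths of geodesic arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, at exponentially small scales, the pair correlation of the lengths of geodesic arcs between two typical points of a finite volume hyperbolic manifold, and prove a zero-one law for their gaps. In pinched variable curvature we obtain Poisson pair correlation down to the mean spacing.
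\end{abstract}

\maketitle

\section{Introduction}

Let $\ell_1\le\ell_2\le\dots$ be a sequence whose counting function $\cN(R)=\#\{j:\ell_j\le R\}$ is asymptotic to $ce^{hR}$, where $c,h>0$. Its close pairs are counted by
\[
P(R,\e)=\#\{(i,j): i\ne j,\ \ell_i,\ell_j\le R,\ |\ell_i-\ell_j|\le\e\}.
\]
Modelling the sequence by a Poisson process leads to the prediction
\begin{equation}\label{poisson}
P(R,\e)\sim h\,\e\,\cN(R)^2\qquad(R\to\infty,\ \e\to0),
\end{equation}
as long as the right side is large. Two scales stand out: the mean spacing $e^{-hR}$, and the predicted size $e^{-2hR}$ of the smallest gap.

Such sequences arise in negative curvature. By a theorem of Margulis \cite{Mar}, the lengths of the geodesic arcs joining two points $x,y$ of a closed negatively curved manifold form one, with $h$ the topological entropy. In constant curvature these lengths are the distances from a point to the points of a lattice orbit. The fine statistics of the \emph{directions} of such an orbit are well understood \cite{BPZ,KK,RS,MV}, but much less is known about the distances. Correlations between lengths of closed geodesics were studied by Pollicott and Sharp \cite{PS2}; see \cite{DJ,DK} for gaps between these lengths. In response to a question from \cite{PS2}, Parkkonen and Paulin proved the following.

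\begin{Thm}[{\cite[\S3]{PP2}}]\label{pp}
Suppose that for some $\delta>0$
\begin{equation}\label{ET}
\cN(R)=ce^{hR}\big(1+O(e^{-\delta R})\big).
\end{equation}
Then \eqref{poisson} holds whenever $\e=\e(R)$ tends to $0$ subexponentially.
\end{Thm}

They single out the exponential scales as the main open problem left by this theorem, and they suspect that all mass is lost at superexponential scales. Formula \eqref{ET} gives no information about intervals shorter than $e^{-\delta R}$. At the mean spacing and below, no asymptotic count in individual intervals is possible, since a typical interval contains boundedly many lengths. We solve the problem for geodesic arcs with typical endpoints on hyperbolic manifolds.

We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$ for a constant $C$, and $A\asymp B$ if $A\ll B\ll A$. From now on $(\ell_j)$ lists, with multiplicity, the lengths of the geodesic arcs from $x$ to $y$.

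\begin{Thm}\label{main}
Let $M$ be a hyperbolic manifold of finite volume and dimension $n\ge2$, so that $h=n-1$. For almost every $(x,y)\in M\times M$, formula \eqref{poisson} holds for every function $\e=\e(R)\to0$ such that $\e\ge R^3e^{-2hR}$.
\end{Thm}

At the lower end of this range the question becomes a shrinking target problem, which has an exact answer.

\begin{Thm}\label{gaps}
Let $M$ be as in Theorem \ref{main}, and let $\psi:[1,\infty)\to(0,\infty)$ be non-increasing. The set of $(x,y)$ for which
\[
\ell_{j+1}-\ell_j\le\psi(j)\quad\text{for infinitely many }j
\]
is null if $\sum_j j\psi(j)$ converges, and has full measure if this series diverges.
\end{Thm}

The lengths are distinct for almost every $(x,y)$, because bisectors are null sets. Taking $\psi(j)=j^{-2}(\log 2j)^{-3/2}$, we see that almost everywhere $P(R,R^{-2}e^{-2hR})=0$ for all large $R$. Thus the range in Theorem \ref{main} is optimal up to a power of $R$. In particular, at the scales $\e=se^{-\beta R}$, $s>0$, the pair correlation is Poisson for $0<\beta<2h$, and there are eventually no pairs at all for $\beta>2h$. For $\beta=2h$ formula \eqref{poisson} cannot hold for all $s$, since its left side is an integer. Some endpoints must be excluded: if $x=y$, every arc has the same length as its reverse.

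The mean spacing can also be reached in variable curvature, with no genericity assumption on the metric.

\begin{Thm}\label{pinched}
Let $M$ be a closed smooth Riemannian $n$-manifold with sectional curvatures in $[-b^2,-1]$, where $b<3/2$ if $n=2$, $b<2$ if $n=3$, and $b\le2$ if $n\ge4$. If $\e=\e(R)\to0$ and $\e\gg e^{-hR}$, then the ratio of the two sides of \eqref{poisson} tends to $1$ in measure on $M\times M$. Moreover, for almost every $(x,y)$ at which \eqref{ET} holds, formula \eqref{poisson} is valid for all such functions $\e$.
\end{Thm}

Condition \eqref{ET} holds for all $x,y$ when $M$ is a surface \cite{PS1} or is locally symmetric \cite{GN}; see \cite{PP1} for a general criterion. In particular the almost everywhere statement applies to all closed locally symmetric manifolds of negative curvature. We make no claim about lengths of closed geodesics.

Obtaining pair correlation from a variance bound in a parameter goes back to Sarnak's work on flat tori \cite{Sa}; for small gaps in the flat setting see \cite{BBRR}. We also use two techniques from shrinking target theory: unfolding a correlation into a sum over a lattice \cite{Mau}, and estimating second moments by counting lattice points in thin shells \cite{KZ}.

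In \S\ref{red} the three theorems are reduced to moment bounds, which are proved in \S\ref{hyp} for hyperbolic manifolds and in \S\ref{var} for pinched ones.

\section{Reduction to Theorems \ref{L2} and \ref{L1}}\label{red}

We call the setting of Theorems \ref{main} and \ref{gaps} the \emph{hyperbolic case}, and that of Theorem \ref{pinched} the \emph{pinched case}. Write $M=\Gamma\backslash\widetilde M$. The lengths are then $\ell_\g=d(x,\g y)$, $\g\in\Gamma$. In the hyperbolic case \eqref{ET} holds with $c$ and $\delta$ depending only on $M$, uniformly for $x,y$ in compact sets \cite{LP}.

Fix a small $\kappa>0$ and points $x_*,y_*\in\widetilde M$. Constants in $O(\kappa)$ will be independent of $\kappa$; other constants may depend on all the fixed data. Throughout, $R$ is large and
\[
N=e^{hR},\qquad X=\cosh R .
\]
We work on a product $\Omega=U\times V$ of two small Euclidean balls, and write $2\Omega$ for its concentric double.

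In the pinched case $U,V$ are coordinate balls about $x_*,y_*$, and we put $\Psi(t)=t$. In the hyperbolic case we realize $\widetilde M$ as $\{\ip{z,z}=1,\ z_0>0\}\subset\R^{n+1}$, where $\ip{z,w}=z_0w_0-\sum_{i\ge1}z_iw_i$. Now $U,V$ are balls in $\R^{n+1}$ about $x_*,y_*$, and $(z,w)\in\Omega$ represents the points $x,y\in\widetilde M$ proportional to $z,w$. We put
\[
\Psi(t)=\sqrt{\ip{z,z}\ip{w,w}}\,\frac{\cosh t}{X},\qquad\text{so that}\quad \Psi(\ell_\g)=\frac{\ip{z,\g w}}X .
\]
We take $\Omega$ so small that on $2\Omega$ one has $d(x,x_*)+d(y,y_*)\le\kappa^2$, and the square root above is within $\kappa^2$ of $1$. For each $\kappa$, countably many such domains account for all $(x,y)$.

Let $\Gamma_R=\{\g:|d(x_*,\g y_*)-R|\le2\}$; this set has $O(N)$ elements. A \emph{pair} is an ordered pair $p=(\g_1,\g_2)$ of distinct elements of $\Gamma_R$, and we set
\[
f_p=\Psi(\ell_{\g_1})-\Psi(\ell_{\g_2}).
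\]
Let $\cP_R$ be the set of pairs with $R<d(x_*,\g_1y_*)\le R+\kappa$. For $p\in\cP_R$,
\begin{equation}\label{compare}
f_p=(1+O(\kappa))(\ell_{\g_1}-\ell_{\g_2})\quad\text{if either side is }O(\kappa).
\end{equation}

Put $k_T(s)=T(1+T|s|)^{-2}$, and note that $k_T*k_{T'}\ll k_{\min(T,T')}$. There are continuous functions $F_-\le 1_{[-1,1]}\le F_+$ with $F_\pm\ll k_1$, with $\int F_\pm=2\pm\kappa$, and with compactly supported Fourier transforms; these are Selberg's functions \cite{Va}. Let $F$ be one of them, and let $F_\e(s)=F(s/\e)$. Fix an even real Schwartz function $\varphi$ such that $\widehat\varphi$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and let $\varphi_T(s)=T\varphi(Ts)$. Given a cutoff $T_0\le1/\e$, put $G=F_\e*\varphi_{T_0}$. Then
\begin{equation}\label{G}
|G|+|G'|/T_0\ll\e k_{T_0},\qquad \textstyle\int G=\e\int F .
\end{equation}
We separate low and high frequencies:
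\[
\sum_{p\in\cP_R}F_\e(f_p)=L(R,\e)+H(R,\e),\qquad L(R,\e)=\sum_{p\in\cP_R}G(f_p).
\]
The low frequencies depend only on the counting function. Let
\[
\Theta(R)=\sup_{t\ge R-3}\big|\cN(t)/(ce^{ht})-1\big|.
\]

\begin{Lemma}\label{low}
Fix a point of $\Omega$, and suppose that $T_0\to\infty$, $T_0=o(N)$ and $T_0\Theta(R)\to0$. Then, uniformly for $\e\le1/T_0$,
\[
L(R,\e)=\big(\textstyle\int F+O(\kappa)+o(1)\big)\,\kappa\e(chN)^2 .
\]
\end{Lemma}

\begin{proof}
There are $(1+O(\kappa))\kappa chN$ choices of $\g_1$; fix one. By \eqref{G}, adding the term $\g_2=\g_1$ and removing the terms with $|\ell_{\g_2}-\ell_{\g_1}|>1$ changes the sum over $\g_2$ by $O(\e T_0+\e N/T_0)$. What remains is
\[
\int_{|t-\ell_{\g_1}|\le1}G\big(\Psi(\ell_{\g_1})-\Psi(t)\big)\,d\cN(t).
\]
Integration by parts replaces $d\cN(t)$ by $che^{ht}dt$, with error $O(\e T_0\Theta(R)N)$. By \eqref{G} the new integral is $(\int F+o(1))\,\e che^{h\ell_{\g_1}}/\Psi'(\ell_{\g_1})$. Finally, $e^{h\ell_{\g_1}}/\Psi'(\ell_{\g_1})=(1+O(\kappa))N$.
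\end{proof}

We need three more estimates. In them $\mu=\e N^2$, and primes refer to a second choice $R',\e'$ of the parameters.

\begin{Lemma}\label{first}
In both cases, $\sum_p\int_\Omega k_T(f_p)\ll N^2$ uniformly for $T\ge1$.
\end{Lemma}

This is contained in Lemmas \ref{unfold} and \ref{firstvar} below.

\begin{Thm}\label{L2}
In the hyperbolic case let $T_0=X^{\delta/2}$, with $\delta>0$ sufficiently small. There exist $\eta>0$, a function $\chi\ge1_\Omega$ and, for $N^{-3}\le\e\le1/T_0$, decompositions $H=H_1+H_2$ such that $\int_\Omega|H_2(R,\e)|\ll X^{-\eta}\mu$ and, for $R\le R'$,
\begin{equation}\label{cov}
\int H_1(R,\e)H_1(R',\e')\,\chi\ \ll\ X^{-\eta}(\mu\mu'+\mu')+1_{R'\le R+4}\,\mu' .
\end{equation}
\end{Thm}

\begin{Thm}\label{L1}
In the pinched case there is $\eta>0$ such that $\int_\Omega|H(R,\e)|\ll T_0^{-\eta}\mu$ whenever $1\le T_0\le1/\e\ll N$.
\end{Thm}

\begin{proof}[Proof of Theorems \ref{main} and \ref{pinched}]
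In the hyperbolic case take $T_0=X^{\delta/2}$ and $\e_R=R^{3/2}N^{-2}$. In the pinched case take $T_0=e^{\sqrt R}$ and $\e_R=\kappa/N$. We claim that at almost every point of $\Omega$ satisfying \eqref{ET}, for all large $R\in\kappa\mathbb N$ and all $\e\in[\e_R,\kappa]$,
\begin{equation}\label{shell}
\#\{p\in\cP_R:|\ell_{\g_1}-\ell_{\g_2}|\le\e\}=(2+O(\kappa))\,\kappa\e(chN)^2 .
\end{equation}
For $\e\ge1/(2T_0)$ this follows directly from $T_0\Theta(R)\to0$. Next consider the $O(R)$ integer powers $\e$ of $1+\kappa$ in $[\e_R/2,1/T_0]$. By the inequalities of Chebyshev and Markov, the set where $|H(R,\e)|>\kappa^2\mu$ for one of them has measure $O(RX^{-\eta}+R^{-3/2})$ in the hyperbolic case, and $O(Re^{-\eta\sqrt R})$ in the pinched case. Both bounds are summable over $R\in\kappa\mathbb N$. The claim follows from the Borel--Cantelli lemma, Lemma \ref{low} for $F_\pm$, \eqref{compare}, and monotonicity in $\e$.

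Now let $R$ be any large number. Sum \eqref{shell} over the shells with parameter $R'\le R+O(\kappa)$, bounding a shell with $\e<\e_{R'}$ by its count at $\e_{R'}$. This gives
\[
P(R,\e)=(1+O(\kappa))\,h\e\cN(R)^2+O(\kappa)\sum_{R'\in\kappa\mathbb N,\ R'\le R+1}\e_{R'}e^{2hR'}+O(1).
\]
The middle term is $O(R^{5/2})$ in the hyperbolic case and $O(\kappa)N$ in the pinched case. Letting $\kappa\to0$ along a sequence proves the almost everywhere statements.

For convergence in measure, recall that $\Theta(R)\to0$ everywhere \cite{Mar}. Choose $T_0\to\infty$ so slowly that $T_0=o(N)$ and $T_0\Theta(R)\to0$ in measure. For fixed $A$, the argument above gives \eqref{shell}, with the given $\e$, for all shells with $R-A\le R'\le R+1$, outside a set of measure $o(1)$. By Lemma \ref{first}, the lower shells contribute $O(e^{-2hA}\e N^2+1)$ in $L^1(\Omega)$. Let $A\to\infty$, and then $\kappa\to0$.
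\end{proof}

\begin{proof}[Proof of Theorem \ref{gaps}]
Let $R$ run through $\kappa\mathbb N$. For every $C>0$, the series $\sum_jj\psi(j)$ and $\sum_RN^2\psi(CN)$ converge or diverge together.

Suppose that they converge. A gap $\ell_{j+1}-\ell_j\le\psi(j)$ with $j$ large produces a pair $p$ in some $\cP_R$ with $|f_p|\le2\psi(cN/2)$. By Lemma \ref{first}, for given $R$ this happens on a set of measure $O(N^2\psi(cN/2))$, and the Borel--Cantelli lemma applies.

Suppose that they diverge. Take $F=F_-$ and $\e=\min(\frac12\psi(2cN),N^{-2})$, and omit those $R$ for which $\e<N^{-3}$. The numbers $\mu_R=\e N^2$ are at most $1$, and $S_K=\sum_{R\le K}\mu_R\to\infty$. By Theorem \ref{L2}, the series $\sum_RH_2$ converges almost everywhere, and
\[
\int_\Omega\Big|\sum_{R\le K}H_1\Big|^2\ll S_K .
\]
Hence $\sum_{R\le K}H=o(S_K)$ almost everywhere, along a subsequence of $K$. By Lemma \ref{low}, $\sum_{R\le K}L\gg S_K$. So almost everywhere $L+H>0$ for infinitely many $R$. For each such $R$ some $p\in\cP_R$ has $|f_p|\le\e$. This gives an index $j\in[cN/2,2cN]$ with $\ell_{j+1}-\ell_j\le2\e\le\psi(j)$.
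\end{proof}

\section{Proof of Theorem \ref{L2}}\label{hyp}

For fixed $w$ the zero set of $f_p$ is a hyperplane. Two terms of $H$ are nearly orthogonal unless their hyperplanes are close, so the task is to estimate how often this happens.

\subsection{Counting lattice points}
Let $o=(1,0,\dots,0)$, and let $|\cdot|$ be the Euclidean norm. The null vectors with first coordinate $1$ form a unit sphere $S$, on which $\ip{\xi,\xi'}=\frac12|\xi-\xi'|^2$. Let $\xi(\g)\in S$ be the direction of $\g o$ as seen from $o$, and let $\zeta(\g)=\xi(\g^{-1})$. For $\g\in\Gamma_R$ the Cartan decomposition gives
\begin{equation}\label{rankone}
\g w/X=m(\g)\ip{\zeta(\g),w}\,\xi(\g)+O(|w|/X),\qquad m(\g)=\frac{e^{d(o,\g o)}}{2X}\asymp1 .
\end{equation}
Note that $\ip{\zeta,w}\asymp1$ for $\zeta\in S$ and $w\in2V$. We write $\xi_i,\zeta_i,m_i$ for the data of $\g_i$. Since $\ip{z,\g w}=\ip{\g^{-1}z,w}$, exchanging $z$ and $w$ exchanges the roles of $\xi$ and $\zeta$.

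For $n=2$ we use \cite[Theorem 1]{RT}, together with \eqref{ET}, in the following form. If $\delta$ is small, the number of $\g$ such that $d(o,\g y)\le t$ and the direction of $\g y$ lies in an arc of normalized length $l$ is
\begin{equation}\label{sector}
c\,l\,e^t+O(e^{(1-2\delta)t}),
\end{equation}
uniformly in the arc and for $y$ in a compact set.

\begin{Lemma}\label{count}
{\rm (i)} If $\theta\ge1/X$, the number of $\g\in\Gamma_R$ with $\xi(\g)$ in a given ball of radius $\theta$ is $O(N\theta^h)$. The same holds for $\zeta$.

{\rm (ii)} If $\theta\ge X^{-\delta}$ and $w\in2V$, the number of $\g\in\Gamma_R$ with $\g w/X$ in a given Euclidean ball of radius $\theta$ is $O(N\theta^2)$.
\end{Lemma}

\begin{proof}
We may assume $\theta\le1$. In (i), small balls of a fixed radius about the points $\g o$ are disjoint and lie in a sector of angle $O(\theta)$ and radius $R+O(1)$. Compare volumes. In (ii), the direction of $\g y$ and the distance $d(o,\g y)$ are both determined up to $O(\theta)$. For $n\ge3$ apply (i). For $n=2$ subtract two instances of \eqref{sector}.
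\end{proof}

The next lemma shows that two elements rarely share both directions.

\begin{Lemma}\label{twins}
Let $R\le R'$ and $K\ge1$. The number of $(\g,\g')\in\Gamma_R\times\Gamma_{R'}$ with
\[
\g\ne\g',\qquad|\xi(\g)-\xi(\g')|\le K/X,\qquad|\zeta(\g)-\zeta(\g')|\le K/X
\]
is $O(K^{2h}N'X^{-1/4})$.
\end{Lemma}

\begin{proof}
Put $Y=K^2X'/X$ and $g=\g'^{-1}\g\ne1$. By the law of cosines, both $\ip{\g o,\g'o}$ and $\ip{\g^{-1}o,\g'^{-1}o}$ are $O(Y)$. The first bound says that $\|g\|\ll Y$. The vector $\g^{-1}o$, divided by its first coordinate, is $\zeta(\g)+O(X^{-2})$. So the second bound gives
\[
Q_g(\zeta(\g))\ll Y/X^2,\qquad\text{where }Q_g(\zeta)=\ip{\zeta,g\zeta}.
\]
We have $\sup_S|Q_g|\asymp\|g\|$. For large $g$ this follows from \eqref{rankone}, applied to $g$. For the finitely many other $g\neq1$ it holds because $g$ moves some boundary point.

A polynomial of degree at most $2$ with supremum norm $1$ on $S$ has absolute value at most $s$ on a set of measure $O(s^{1/4})$. Indeed, on each great circle through a point of maximum it is a trigonometric polynomial of degree at most $2$ and norm $1$. Now throughout the ball of radius $1/X$ about $\zeta(\g)$ we have $Q_g\ll Y/X$. By Lemma \ref{count}(i) these balls have bounded overlap. Hence each $g$ corresponds to $O\big(N(Y/(X\|g\|))^{1/4}\big)$ elements $\g$. There are $O(s^h)$ elements of $\Gamma$ of norm at most $s$, so the sum over $g$ is $O(NY^hX^{-1/4})$.
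\end{proof}

\subsection{The first moment}
Here we unfold as in \cite{Mau,KZ}.

\begin{Lemma}\label{unfold}
For $T\ge1$ and $1/X\le\theta\le2$,
\[
\sum_{p:\ |\xi_1-\xi_2|\le\theta}\ \int_{2\Omega}k_T(f_p)\ll\theta^hN^2 .
\]
The same holds with $\zeta$ in place of $\xi$.
\end{Lemma}

\begin{proof}
Since $k_T\ll\sum_{j\ge0}4^{-j}T\,1_{[-2^j/T,2^j/T]}$, it suffices to bound the sum of the measures of the sets $\{|f_p|\le s\}$ by $O(s\theta^hN^2)$. Fix $w$, and hence $y$. Put $g=\g_1^{-1}\g_2$ and $d=d(y,gy)$. Then $d$ is bounded away from $0$, and $e^d\ll\theta^2X^2$. The translates of a bounded set by the elements $\g_1^{-1}$ have bounded overlap. So the pairs with a given $g$ contribute at most a constant times the volume of
\[
\{x\in\widetilde M:\ \ip{x,y}\asymp\ip{x,gy}\asymp X,\ \ \ip{x,y-gy}\ll sX\}.
\]
Choose coordinates in which $y$ and $gy$ are $(\cosh\frac d2,\pm\sinh\frac d2,0,\dots,0)$, and let $\rho=Xe^{-d/2}$. On this set $x_0\asymp\rho$, $x_1\ll s\rho$, and the other coordinates are $O(\rho)$. The volume element is $dx_1\cdots dx_n/x_0$, so the volume is $O(s\rho^h)$. Summing over $g$ gives $O(sX^h(\theta X)^h)$.
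\end{proof}

\subsection{A bound for the correlations of $H_1$}
Let $\tau>0$ be a small constant, to be chosen last. Call a pair \emph{good} if $|\xi_1-\xi_2|$ and $|\zeta_1-\zeta_2|$ are both at least $X^{-\tau}$. Put $E_p=(F_\e-G)(f_p)$. Let $H_1$ be the sum of $E_p$ over the good pairs of $\cP_R$, and let $H_2=H-H_1$. Since
\begin{equation}\label{Ep}
E_p\ll\e\,(k_{1/\e}+k_{T_0})(f_p)\ll1,
\end{equation}
Lemma \ref{unfold} gives $\int_\Omega|H_2|\ll X^{-\tau}\mu$.

Take $\chi=\chi_1(z)\chi_2(w)$, where $\chi_1\ge1_U$ and $\chi_2\ge1_V$ are smooth and supported in $\frac32U$ and $\frac32V$. For the rest of this section $p=(\g_1,\g_2)\in\cP_R$ and $q=(\g_3,\g_4)\in\cP_{R'}$ are good pairs, $R\le R'$, and $I(p,q)=\int E_pE_q\chi$. Put $\sigma=X'^{-\tau}$ and
\[
a(w)=\frac{\g_1w-\g_2w}X,\qquad b(w)=\frac{\g_3w-\g_4w}{X'},\qquad\Delta(w)=|a(w)\wedge b(w)|.
\]
Then $f_p=\ip{z,a}$ and $f_q=\ip{z,b}$, and $\sigma\ll|a|,|b|\ll1$ on $2V$ by \eqref{rankone}.

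The Fourier transform of $F_\e-G$ is $O(\e)$ and is supported where $T_0\le|s|\ll1/\e$. Therefore, for every $A$,
\begin{equation}\label{fourier}
\int E_pE_q\chi_1\,dz\ll\e\e'\int_{T_0\le|s|\ll1/\e}\ \int_{T_0'\le|t|\ll1/\e'}(1+|sa+tb|)^{-A}\,dt\,ds .
\end{equation}
A quantity which is $O(X'^{-A})$ for all $A$ is negligible in \eqref{cov}, because $\mu'\ge1/N'$. We omit such terms.

We require $\tau<\delta/8$, so that $|tb|\gg X'^{3\delta/8}$ in \eqref{fourier}, while $|sa|\ll N^3$. Thus \eqref{fourier} is negligible if $N^3\le X'^{\delta/4}$, and we may assume that $\log X'\ll\log X$. We write $A\lap B$ if $A\ll X^{C\tau}B$ with $C$ independent of $\tau$. In particular $1/\sigma\lap1$.

Let $\theta_0=X'^{-\delta/4}$. Since $|sa+tb|\gg|t|\Delta$, the bound \eqref{fourier} is negligible when $\Delta>\theta_0$. In general it is $O(\min(1,\e\e'/\Delta))$. Splitting the values of $\Delta$ dyadically, we obtain
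\begin{equation}\label{IJ}
I(p,q)\lap\e\e'J(p,q),\qquad J(p,q)=\sup_{0<\theta\le\theta_0}\frac{\mes\{w\in\frac32V:\Delta(w)\le\theta\}}\theta .
\end{equation}
Define
\[
r=r(p,q)=\max_{j=3,4}\ \min_{i=1,2}|\xi_j-\xi_i|,\qquad r_0=\sigma^{-7}/X,
\]
and define $r^*$ in the same way with $\zeta$ in place of $\xi$.

\begin{Lemma}\label{trans}
Suppose that $r\ge r_0$. For every convex set $B\subset2V$ of diameter $\rho$ and every $\theta>0$,
\[
\mes\{w\in B:\Delta(w)\le\theta\}\lap\rho^n\theta/r .
\]
In particular $J(p,q)\lap1/r$.
\end{Lemma}

\begin{proof}
Say the maximum in the definition of $r$ is attained at $j=3$. The circle through $\xi_1,\xi_2,\xi_3$ has radius at most $1$. Hence the distance from $\xi_3$ to the line through $\xi_1,\xi_2$ is at least $\frac12|\xi_3-\xi_1||\xi_3-\xi_2|\gg r\sigma$. The three vectors have first coordinate $1$, so the distance from $\xi_3$ to the linear span of $\xi_1,\xi_2$ is also $\gg r\sigma$. Choose $u\in\R^{n+1}$ with
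\[
|u|=1,\qquad\ip{u,\xi_1}=\ip{u,\xi_2}=0,\qquad|\ip{u,\xi_3}|\gg r\sigma .
\]
By \eqref{rankone} the linear form $\ip{u,a(w)}$ has norm $O(1/X)$. The form
\[
\ip{u,b(w)}=m_3\ip{u,\xi_3}\ip{\zeta_3,w}-m_4\ip{u,\xi_4}\ip{\zeta_4,w}+O(|w|/X')
\]
has norm $\gg r\sigma^2$, because $|\zeta_3-\zeta_4|\ge\sigma$. Also, on $2V$,
\[
\ip{\xi_2,a(w)}=m_1\ip{\zeta_1,w}\ip{\xi_1,\xi_2}+O(1/X)\gg\sigma^2 .
\]
Consider the function
\[
W(w)=\ip{u,b(w)}-\frac{\ip{u,a(w)}\ip{\xi_2,b(w)}}{\ip{\xi_2,a(w)}} .
\]
It satisfies $W\ll\Delta/\sigma^2$. The gradient of its second term is $O(\sigma^{-4}/X)=o(r\sigma^2)$. Hence the derivative of $W$ in one fixed direction is $\gg r\sigma^2$ throughout $2V$. Each line in that direction meets $\{w\in B:\Delta\le\theta\}$ in a set of length $O(\theta\sigma^{-4}/r)$, and the lemma follows.
\end{proof}

Accordingly we split the left side of \eqref{cov} as
\begin{equation}\label{two}
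\sum_{r(p,q)\ge r_0}I(p,q)+\sum_{r(p,q)<r_0}I(p,q).
\end{equation}

\subsection{A bound on the first part of \eqref{two}}

\begin{Lemma}\label{part1}
The first sum in \eqref{two} is $\lap\theta_0^{1/2}\mu\mu'$.
\end{Lemma}

\begin{proof}
Fix $p$. By Lemma \ref{count}(i), for $\rho\ge r_0$ there are $O(N'^2\rho^2)$ pairs $q$ with $r\le\rho$. By Lemma \ref{trans}, the pairs with $r_0\le r\le\theta_0^{1/2}$ therefore contribute $\lap N'^2\theta_0^{1/2}$ to $\sum_qJ(p,q)$.

For the remaining pairs, apply Lemma \ref{trans} to each cube of a grid of mesh $\theta_0$ which meets $\{w\in\frac32V:\Delta\le\theta_0\}$. As $\Delta$ is uniformly Lipschitz, we get, for a constant $C$,
\begin{equation}\label{coarse}
J(p,q)\lap\theta_0^{-3/2}\mes\{w\in2V:\Delta(w)\le C\theta_0\}.
\end{equation}
Now fix $w$, and suppose that $\Delta(w)\le C\theta_0$. Then $b=\lambda a+O(\theta_0/\sigma)$, with $\sigma\ll|\lambda|\ll1/\sigma$. The vectors $v=\g_3w/X'$ and $v-b=\g_4w/X'$ have the same Lorentz norm, that is, $2\ip{v,b}=\ip{b,b}$. Moreover $|\ip{a,a}|\gg\sigma^2$ by \eqref{rankone}. It follows that
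\[
\lambda=2\ip{v,a}/\ip{a,a}+O(\theta_0\sigma^{-4}).
\]
Thus, once $\g_3$ is chosen, $\g_4w/X'$ lies in a known ball of radius $O(\theta_0\sigma^{-4})$. By Lemma \ref{count}(ii) there are $\lap N'^2\theta_0^2$ such pairs $q$. Integrating over $w$, we see that the sum of \eqref{coarse} over $q$ is $\lap N'^2\theta_0^{1/2}$. It remains to sum over $p$ and use \eqref{IJ}.
\end{proof}

\subsection{A bound on the second part of \eqref{two}}

\begin{Lemma}\label{part2}
The terms of the second sum in \eqref{two} with $\{\g_1,\g_2\}\ne\{\g_3,\g_4\}$ contribute $\lap X^{-1}\mu\mu'+X^{-1/4}\mu'$.
\end{Lemma}

\begin{proof}
By Lemma \ref{count}(i), prescribing $\xi(\g)$ or $\zeta(\g)$ up to $r_0$ leaves $\lap1$ elements of $\Gamma_R$, and $\lap N'/N$ elements of $\Gamma_{R'}$. In particular the sum has $\lap N'^2$ terms.

If $r^*\ge r_0$, we use \eqref{IJ} and Lemma \ref{trans} with $z$ and $w$ exchanged, and get $I(p,q)\lap\e\e'X$. These terms contribute $\lap\mu\mu'X/N^2\ll\mu\mu'/X$.

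If $r^*<r_0$, we use the bound $I(p,q)\ll\int|E_q|\chi\ll\e'/\sigma$, which follows from \eqref{Ep} by integrating in $z$. For $j=3,4$ choose $i(j),i^*(j)\in\{1,2\}$ such that $|\xi_j-\xi_{i(j)}|<r_0$ and $|\zeta_j-\zeta_{i^*(j)}|<r_0$.

Suppose first that $i(j)\ne i^*(j)$ for some $j$; say $i(3)=1$ and $i^*(3)=2$. Choosing $\g_1,\g_3,\g_2,\g_4$ in this order, we find $\lap N\cdot(N'/N)\cdot1\cdot(N'/N)$ terms.

Otherwise $i=i^*$, and $\g_j\ne\g_{i(j)}$ for some $j$. Lemma \ref{twins} leaves $\lap N'X^{-1/4}$ choices for these two elements, and there are $\lap N\cdot(N'/N)$ choices for the other two. In all there are $\lap N'^2X^{-1/4}$ terms with $r^*<r_0$, as required.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{L2}}
The terms with $\{\g_1,\g_2\}=\{\g_3,\g_4\}$ occur only when $R'\le R+4$, and there are at most two for each $q$. By \eqref{Ep} and Lemma \ref{unfold} they contribute $O(\mu')$. For small enough $\tau$, Lemmas \ref{part1} and \ref{part2} now give \eqref{cov}. \qed

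\section{Proof of Theorem \ref{L1}}\label{var}

The functions $f_p$ are no longer bilinear, so we will linearize them on small balls.

\subsection{Counting arcs with given directions}
Put $\alpha=h/b$. Since $n-1\le h\le(n-1)b$, our hypotheses imply
\begin{equation}\label{alpha}
\tfrac23h<\alpha\le1\quad(n=2),\qquad\alpha>\max(1,\tfrac n2-1)\quad(n\ge3).
\end{equation}
In this section $\ip{\cdot,\cdot}$ is the Riemannian metric, and $S_x$ is the unit sphere in $T_x\widetilde M$. Let $u_\g\in S_x$ point towards $\g y$, and let $v_\g\in S_y$ point towards $\g^{-1}x$. Then $\nabla\ell_\g=-(u_\g,v_\g)$. We write $u_i,v_i$ for the vectors of $\g_i$.

We use the following standard facts. A ball of radius $t$ has volume $O(e^{ht})$ and contains $O(e^{ht})$ points of any orbit; this follows from \cite{Mar} and compactness. The distance function is convex. Two geodesics leaving a point at angle $\theta$ are at most $\theta e^{bt}$ apart at time $t$. A unit ball at distance $t$ subtends an angle $O(e^{-t})$. The second derivatives of $\ell_\g$ on $2\Omega$ are bounded uniformly in $\g\in\Gamma_R$ and $R$. The last three facts are Jacobi field comparisons.

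\begin{Lemma}\label{frost}
Let $0<\theta,\theta'\le2$. At a given point of $2\Omega$, and for given $u\in S_x$, $v\in S_y$,
\[
\#\{\g\in\Gamma_R:|u_\g-u|\le\theta,\ |v_\g-v|\le\theta'\}\ll1+N(\theta\theta')^\alpha .
\]
For given $\g_1\in\Gamma_R$, the same bound holds for the number of $\g\in\Gamma_R$ such that $|u_\g-u_1|\le\theta$ and $|v_\g-v_1|\le\theta'$ at some point of $2\Omega$.
\end{Lemma}

\begin{proof}
Let $t=b^{-1}\log(2/\theta)$ and $t'=b^{-1}\log(2/\theta')$. If $t+t'>R-3$, decrease them until $t+t'=R-3$. Put $P=\exp_x(tu)$ and $Q=\exp_y(t'v)$. The segment $[x,\g y]$ passes within $O(1)$ of $P$ at time $t$, and within $O(1)$ of $\g Q$ at time $\ell_\g-t'$. So $d(P,\g Q)\le R-t-t'+O(1)$, which gives the bound. In the second assertion, convexity shows that $\exp_x(tu_1)$ and $\exp_y(t'v_1)$ move by $O(1)$ as $(x,y)$ ranges over $2\Omega$, so the same proof applies.
\end{proof}

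Call a measure on a unit sphere \emph{$\rho$-regular} if every ball of radius $s\ge\rho$ has measure $O(s^\alpha)$.

\begin{Lemma}\label{product}
For small $\rho$ there are $\rho$-regular measures $\nu_x$ on $S_x$, depending continuously on $x$, with the following property. If $E\subset S_x\times S_y$ and $E^+$ is its $C\rho$-neighborhood, where $C$ is a suitable constant, then
\[
\#\{\g\in\Gamma_R:(u_\g,v_\g)\in E\}\ll(N+\rho^{-2h})\,(\nu_x\times\nu_y)(E^+).
\]
\end{Lemma}

\begin{proof}
Let $t=\log(1/\rho)$. Let $\nu_x$ be $e^{-ht}$ times the radial projection of the volume on the shell $\{|d(x,\cdot)-t|\le1\}$. For $\rho\le s\le1$, the part of this shell lying over a ball of radius $s$ in $S_x$ is contained in a ball of radius $t-b^{-1}\log(1/s)+O(1)$. Hence $\nu_x$ is $\rho$-regular.

To each $\g$ being counted, attach the product of the unit balls about $\exp_x(tu_\g)$ and $\exp_y(tv_\g)$. It has volume $\asymp1$, lies in the product of the two shells, and projects into $E^+$. A point $(P,Q)$ belongs to $O(1+Ne^{-2ht})$ of these products. Indeed, if $2t\le R-3$, then $d(P,\g Q)\le R-2t+O(1)$. Otherwise we argue in the same way with the points at distance $(R-5)/2$ from $x$ and $y$ on $[x,P]$ and $[y,Q]$. Comparing volumes finishes the proof.
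\end{proof}

\subsection{Regular measures on spheres}

\begin{Lemma}\label{sphere}
Let $\nu,\nu'$ be $\rho$-regular measures on $S^{n-1}$.

{\rm (i)} If $n=2$, then for every unit vector $e$ and $\rho\le s\le1/2$,
\[
\nu^2\{(u,u'):|\ip{u-u',e}|\le s\}\ll s^\alpha\log(1/s).
\]

{\rm (ii)} If $n\ge3$, there is $\eta_0=\eta_0(n,\alpha)>0$ such that
\[
(\nu^2\times\nu'^2)\{(u,u',v,v'):|\ip{u-u',v-v'}|\le\sqrt\rho\}\ll\rho^{\eta_0}.
\]
\end{Lemma}

\begin{proof}
(i) The points $u$ at distance $\asymp d\ge\sqrt s$ from $\{\pm e\}$ have measure $O(d^\alpha)$. For each of them $u'$ lies in two arcs of length $O(s/d)$. If $u$ is within $\sqrt s$ of $\pm e$, then $u'$ is within $O(\sqrt s)$ of $\pm e$. Sum over dyadic $d$.

(ii) Denote the measure in question by $m$, and let $k=\lfloor n/2\rfloor+1$. Take $k$ independent copies $a_i$ of $u-u'$ and $k$ independent copies $a_j'$ of $v-v'$. By two applications of H\"older's inequality, the set where $|\ip{a_i,a_j'}|\le\sqrt\rho$ for all $i,j$ has measure $\gg m^{k^2}$.

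Let $s=\rho^{1/(8k)}$. Suppose that, at a point of this set, every vector in each of the two lists is at distance at least $s$ from the span of its predecessors. As $2k>n$, the spans of the two lists share a unit vector. Its coefficients in either list are $O(s^{-k})$. Pairing the two expansions gives $1\ll s^{-2k}\sqrt\rho=\rho^{1/4}$, which is false for small $\rho$.

Hence one of the points on the sphere lies within $s$ of a $(k-1)$-dimensional affine subspace determined by the other points. The part of $S^{n-1}$ within $s$ of such a subspace lies within $O(\sqrt s)$ of a $(k-2)$-sphere of radius at most $1$, possibly $0$. It is covered by $O(s^{-(k-2)/2})$ balls of radius $\sqrt s$. Therefore $m^{k^2}\ll s^{(\alpha-k+2)/2}$, and the exponent is positive by \eqref{alpha}.
\end{proof}

\subsection{The first moment}
For a pair $p$ put $a_p=u_1-u_2$ and $a_p'=v_1-v_2$, so that $\nabla f_p=-(a_p,a_p')$.

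\begin{Lemma}\label{firstvar}
There is $\eta_1>0$ such that for $T\ge1$ and every set $\mathcal Q$ of pairs,
\[
\sum_{p\in\mathcal Q}\int_{2\Omega}k_T(f_p)\ll N^2\big(\#\mathcal Q/N^2\big)^{\eta_1}.
\]
\end{Lemma}

\begin{proof}
Let $l$ be the length of the shortest closed geodesic of $M$. Since $\Omega$ is small, either $|f_p|\ge l/4$ on $2\Omega$ or $|f_p|\le l/2$ on $2\Omega$. In the first case $k_T(f_p)\ll1$, so we consider only the second.

Let $D_p=\inf_{2\Omega}(|a_p|+|a_p'|)$. Put $P_i=\exp_x(\frac R2u_i)$, so that $\g_i^{-1}P_i=\exp_y((\ell_{\g_i}-\frac R2)v_i)$. Then
\[
l\le d(\g_1^{-1}P_1,\g_2^{-1}P_1)\le|f_p|+O\big((|a_p|+|a_p'|)e^{bR/2}\big).
\]
Hence $D_p\gg e^{-bR/2}=N^{-1/(2\alpha)}$. Together with Lemma \ref{frost}, this gives
\begin{equation}\label{tail}
\#\{p:D_p\le\theta\}\ll N^2\theta^{2\alpha}\quad\text{for all }\theta>0 .
\end{equation}

Cover $2\Omega$ by cubes whose side is a small multiple of $D_p$. On each of them some directional derivative of $f_p$ is $\gg D_p$. Thus $\mes\{|f_p|\le s\}\ll sD_p^{-2}$ for all $s$, and
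\begin{equation}\label{cubes}
\int_{2\Omega}k_T(f_p)\ll D_p^{-2}.
\end{equation}

For $n=2$ one can do better. The vector $a_p$ never vanishes, since $u_1=u_2$ would give $d(\g_1y,\g_2y)=|f_p|<l$. In an orthonormal frame write $u_j=e^{i\phi_j}$. Then $a_p=2i\sin\frac{\phi_1-\phi_2}2\,e^{i(\phi_1+\phi_2)/2}$, so $a_p/|a_p|$ varies by only $O(\operatorname{diam}\Omega)$. The same is true for $a_p'$. Hence the derivative of $f_p$ in one fixed direction is $\gg D_p$ on all of $2\Omega$, and the bound in \eqref{cubes} improves to $D_p^{-1}$.

Let $k=1$ for $n=2$, and $k=2$ for $n\ge3$. By \eqref{alpha} we have $2\alpha>k$. Summing $D_p^{-k}$ over $\mathcal Q$ with the help of \eqref{tail} gives the lemma, with $\eta_1=1-k/(2\alpha)$.
\end{proof}

\subsection{Nearly parallel gradients}
Let $T$ be large, with $T\ll N$, and let $\tau>0$ be small. Put
\[
\sigma=T^{-\tau},\qquad r=T^{-1/2-\tau},\qquad\theta=T^{-1/2+2\tau}.
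\]
From here on $A\lap B$ means $A\ll T^{C\tau}B$, with $C$ independent of $\tau$. Say that a pair $q=(\g_3,\g_4)$ is \emph{parallel} to $p$ at $\omega\in2\Omega$ if $|\nabla f_q(\omega)-\lambda\nabla f_p(\omega)|\le\theta$ for some $\lambda$ with $1/4\le|\lambda|\le4$.

\begin{Lemma}\label{parallel}
If $\tau$ is small enough, there are $\eta>0$ and sets $\cP(\omega)\subset\cP_R$, depending measurably on $\omega\in\frac32\Omega$, such that:

{\rm (i)} uniformly for $\omega'\in\R^{2n}$ with $|\omega'|\le r$,
\[
\int_{\frac32\Omega}\ \sum_{p\in\cP_R\smallsetminus\cP(\omega)}k_T(f_p(\omega+\omega'))\,d\omega\ll N^2T^{-\eta};
\]

{\rm (ii)} for each $p\in\cP(\omega)$, there are $O(N^2T^{-1-\eta})$ pairs parallel to $p$ at $\omega$.
\end{Lemma}

\begin{proof}
First discard the pairs for which $|a_p|<\sigma$ or $|a_p'|<\sigma$ somewhere on $2\Omega$. By Lemma \ref{frost} there are $O(N^2\sigma^\alpha)$ of them, and by Lemma \ref{firstvar} they satisfy the bound in (i).

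Let $p$ be a remaining pair, and write $a=a_p(\omega)$, $a'=a_p'(\omega)$. If $q$ is parallel to $p$, then $u_3-u_4=\lambda a+O(\theta)$ and $v_3-v_4=\lambda a'+O(\theta)$. Unit vectors satisfy $2\ip{u_3,u_3-u_4}=|u_3-u_4|^2$, and therefore
\begin{equation}\label{lambda}
\lambda=\frac{2\ip{u_3,a}}{|a|^2}+O(\theta\sigma^{-2})=\frac{2\ip{v_3,a'}}{|a'|^2}+O(\theta\sigma^{-2}).
\end{equation}
So $\g_3$ determines $u_4$ and $v_4$ up to $O(\theta\sigma^{-2})$. By Lemma \ref{frost} it leaves $\lap1+N\theta^{2\alpha}$ choices for $\g_4$.

The two expressions in \eqref{lambda} also constrain $\g_3$. Let $\rho\ge\theta$, and apply Lemma \ref{product} to the set $E$ defined by this constraint. On $E^+$ the two fractions differ by $O(\rho\sigma^{-2})$. Divide $\R$ into intervals of length $\rho\sigma^{-2}$ and use the Cauchy--Schwarz inequality. We find that the number of choices for $\g_3$ is
\begin{equation}\label{third}
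\ll(N+\rho^{-2h})\sqrt{A_x(a)A_y(a')},\qquad A_x(a)=\nu_x^2\{|\ip{u-u',a}|\le2\rho\sigma^{-2}\}.
\end{equation}

\emph{The case $n=2$.} Take $\rho=\theta$, and discard nothing more. By Lemma \ref{sphere}(i), both $A_x(a)$ and $A_y(a')$ are $\lap\theta^\alpha$. Since $\theta^{-2}\ll N$ and $\alpha\le1\le h$, the number of pairs $q$ is
\[
\lap(N+\theta^{-2h})\,\theta^\alpha\,(1+N\theta^{2\alpha})\ll N^2\theta^{2+3\alpha-2h}\lap N^2T^{-1-(3\alpha-2h)/2}.
\]
By \eqref{alpha} this proves (ii) for small $\tau$.

\emph{The case $n\ge3$.} Take $\rho=T^{-1/(2h)}$. Then $\rho\ge\theta$ and $\rho^{-2h}\ll N$. By Lemma \ref{frost}, the measure which gives mass $1/N$ to each vector $u_\g(x,y_*)$, $\g\in\Gamma_R$, is $\rho$-regular. So by Lemma \ref{sphere}(ii) and Markov's inequality, for each $x$ all but $O(N^2\rho^{\eta_0/2})$ pairs satisfy
\begin{equation}\label{keep}
\nu_x^2\{|\ip{u-u',a_p(x,y_*)}|\le\sqrt\rho\}\le\rho^{\eta_0/2}.
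\end{equation}
At $\omega=(x,y)$ we also discard the pairs which violate \eqref{keep}. This condition does not involve $y$. The pairs which survived the first step have $|\nabla_yf_p|\ge\sigma$, so the proof of \eqref{cubes}, carried out in the variable $y$ alone, gives $\int k_T(f_p)\,dy\ll\sigma^{-2}$. Hence the newly discarded pairs contribute $\lap N^2\rho^{\eta_0/2}$ to (i).

Finally, $a_p(x,y)-a_p(x,y_*)\ll e^{-R}\ll\rho$. For small $\tau$, \eqref{keep} thus implies $A_x(a)\le\rho^{\eta_0/2}$, while $A_y(a')\ll1$. By \eqref{third}, and since $\alpha>1$ and $T\ll N$, the number of pairs $q$ is
\[
\lap N\rho^{\eta_0/4}(1+N\theta^2)\lap N^2T^{-1}\rho^{\eta_0/4}.
\]
As $\rho$ is a negative power of $T$ which does not depend on $\tau$, both (i) and (ii) follow.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{L1}}
Write
\[
F_\e-G=\sum_TF_\e*(\varphi_T-\varphi_{T/2}),\qquad T=2T_0,\,4T_0,\dots
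\]
Only terms with $T\ll1/\e\ll N$ are non-zero. Each has the form $\e g$, where $|g|+|g'|/T\ll k_T$, and $\widehat g$ is bounded and supported in $\{T/2\le|s|\le2T\}$. It suffices to prove that, for some $\eta>0$,
\begin{equation}\label{goal}
\int_\Omega\Big|\sum_{p\in\cP_R}g(f_p)\Big|\ll N^2T^{-\eta}.
\end{equation}
By Lemma \ref{firstvar} we may assume that $T$ is large. Let $\chi_r$ be a fixed smooth probability density on the unit ball of $\R^{2n}$, rescaled to radius $r$. The left side of \eqref{goal} is at most
\[
\int_{\frac32\Omega}\int\Big|\sum_{p\in\cP_R}g(f_p(\omega+\omega'))\Big|\chi_r(\omega')\,d\omega'\,d\omega .
\]
By Lemma \ref{parallel}(i) we may replace $\cP_R$ by $\cP(\omega)$. Next we replace $f_p(\omega+\omega')$ by $l_p=f_p(\omega)+df_p(\omega)\omega'$. These differ by $O(r^2)=O(T^{-1-2\tau})$, so
\[
g(l_p)-g(f_p(\omega+\omega'))\ll T^{-2\tau}k_T(f_p(\omega+\omega')).
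\]
By Lemma \ref{firstvar} the total error is $O(N^2T^{-2\tau})$.

It remains to bound $Z=\sum_{p\in\cP(\omega)}g(l_p)$. By Fourier inversion,
\[
\int g(l_p)g(l_q)\chi_r\,d\omega'\ll\iint_{T/2\le|s|,|t|\le2T}\big|\widehat{\chi_r}\big(s\,df_p(\omega)+t\,df_q(\omega)\big)\big|\,ds\,dt .
\]
If $q$ is not parallel to $p$ at $\omega$, the argument of $\widehat{\chi_r}$ has norm $\gg T\theta=T^\tau/r$, and the integral is $O(1/T)$. If $q$ is parallel to $p$, we use $g(l_q)\ll T$ and $g(l_p)\ll k_T(f_p(\omega+\omega'))$. Lemmas \ref{parallel}(ii) and \ref{firstvar} then give
\[
\int_{\frac32\Omega}\int Z^2\chi_r\,d\omega'\,d\omega\ll\frac{N^4}T+T\cdot N^2T^{-1-\eta}\cdot N^2 .
\]
The Cauchy--Schwarz inequality yields \eqref{goal}, with a smaller $\eta$. \qed

\begin{thebibliography}{99}

\bibitem{BBRR} V.\ Blomer, J.\ Bourgain, M.\ Radziwi\l\l\ and Z.\ Rudnick, \textsl{Small gaps in the spectrum of the rectangular billiard}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ {\bf 50} (2017), 1283--1300.

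\bibitem{BPZ} F.\ Boca, A.\ Popa and A.\ Zaharescu, \textsl{Pair correlation of hyperbolic lattice angles}, Int.\ J.\ Number Theory {\bf 10} (2014), 1955--1989.

\bibitem{DJ} D.\ Dolgopyat and D.\ Jakobson, \textsl{On small gaps in the length spectrum}, J.\ Mod.\ Dyn.\ {\bf 10} (2016), 339--352.

\bibitem{DK} K.\ Drach and V.\ Kaloshin, \textsl{Prevalence of sparsity for negatively curved metrics}, arXiv:2610.12351.

\bibitem{GN} A.\ Gorodnik and A.\ Nevo, \textsl{Counting lattice points}, J.\ Reine Angew.\ Math.\ {\bf 663} (2012), 127--176.

\bibitem{KK} D.\ Kelmer and A.\ Kontorovich, \textsl{On the pair correlation density for hyperbolic angles}, Duke Math.\ J.\ {\bf 164} (2015), 473--509.

\bibitem{KZ} D.\ Kleinbock and X.\ Zhao, \textsl{An application of lattice points counting to shrinking target problems}, Discrete Contin.\ Dyn.\ Syst.\ {\bf 38} (2018), 155--168.

\bibitem{LP} P.\ Lax and R.\ Phillips, \textsl{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J.\ Funct.\ Anal.\ {\bf 46} (1982), 280--350.

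\bibitem{Mar} G.A.\ Margulis, \textsl{Applications of ergodic theory to the investigation of manifolds of negative curvature}, Funct.\ Anal.\ Appl.\ {\bf 3} (1969), 335--336.

\bibitem{MV} J.\ Marklof and I.\ Vinogradov, \textsl{Directions in hyperbolic lattices}, J.\ Reine Angew.\ Math.\ {\bf 740} (2018), 161--186.

\bibitem{Mau} F.\ Maucourant, \textsl{Dynamical Borel--Cantelli lemma for hyperbolic spaces}, Israel J.\ Math.\ {\bf 152} (2006), 143--155.

\bibitem{PP1} J.\ Parkkonen and F.\ Paulin, \textsl{Counting common perpendicular arcs in negative curvature}, Ergodic Theory Dynam.\ Systems {\bf 37} (2017), 900--938.

\bibitem{PP2} \bysame, \textsl{From exponential counting to pair correlations}, arXiv:2201.12118.

\bibitem{PS1} M.\ Pollicott and R.\ Sharp, \textsl{Exponential error terms for growth functions on negatively curved surfaces}, Amer.\ J.\ Math.\ {\bf 120} (1998), 1019--1042.

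\bibitem{PS2} \bysame, \textsl{Correlations for pairs of closed geodesics}, Invent.\ Math.\ {\bf 163} (2006), 1--24.

\bibitem{RS} M.\ Risager and A.\ S\"odergren, \textsl{Angles in hyperbolic lattices: the pair correlation density}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 369} (2017), 2807--2841.

\bibitem{RT} M.\ Risager and J.\ Truelsen, \textsl{Distribution of angles in hyperbolic lattices}, Q.\ J.\ Math.\ {\bf 61} (2010), 117--133.

\bibitem{Sa} P.\ Sarnak, \textsl{Values at integers of binary quadratic forms}, in: Harmonic analysis and number theory (Montreal, 1996), CMS Conf.\ Proc.\ {\bf 21}, Amer.\ Math.\ Soc., 1997, 181--203.

\bibitem{Va} J.\ Vaaler, \textsl{Some extremal functions in Fourier analysis}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 12} (1985), 183--216.

\end{thebibliography}

\end{document}
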